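# Simulating the Fermi-Hubbard model with arbitrary long-range hopping at nearly optimal gate cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of gates needed to simulate the dynamics of the $L$-site Fermi-Hubbard model when the hopping has arbitrary range. We prove that the Trotter error of every order is controlled by the single-particle bandwidth, with no assumption on the decay of the hopping. This removes a factor of up to $\sqrt L$ from the best earlier gate counts. At bounded bandwidth and interaction, translation-invariant hopping costs $\tilde O(L)$ gates per unit time with all-to-all connectivity and $\tilde O(L^{3/2})$ on a heavy-hexagonal lattice. Arbitrary hopping costs $\tilde O(L^2)$. All three powers of $L$ are optimal. For hopping $1/r^\alpha$ with $\alpha<1$, whose bandwidth diverges, we lower the cost from $L^{2-\alpha}$ to $L^{1+(1-\alpha)/(2-\alpha)}$, even on the heavy-hexagonal lattice.

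## I. Introduction

Hopping beyond nearest neighbours changes both the phases and the dynamics of the Fermi-Hubbard model (FHM), and the resulting time evolution is a natural target for quantum computers. Bespalova *et al.* [1] gave circuits for a ring with next-nearest-neighbour hopping and counted the gates of one Trotter step on all-to-all and heavy-hexagonal (heavy-hex) registers. For hopping between all pairs of $L$ sites, they bounded the routing cost of one circuit layer by $O(L^3)$ swaps. They did not bound the number of steps needed for a given accuracy.

The cost of a single step is well understood. Any hopping term can be exponentiated with $O(L^2)$ gates on a line [2]. A translation-invariant one needs $\tilde O(L)$ gates with all-to-all connectivity [3]. For finite-range hopping, the whole evolution to time $T$ costs $\tilde O(LT)$ gates [4].

For long-range hopping, the obstacle is the number of steps. Su, Huang and Campbell [5] bounded the Trotter error using the spectral norm $\|h\|$ of the hopping matrix, but with extra powers of the particle number. Low, Su, Tong and Tran [6] removed those powers, at the price of replacing $\|h\|$ by $\|h\|_1=\max_x\sum_y|h_{xy}|$. This norm can be as large as $\sqrt L\,\|h\|$. For example, amplitudes $\pm L^{-1/2}$ with random signs give $\|h\|_1\approx\sqrt L$ and $\|h\|=\tilde O(1)$. The interaction-picture algorithm of Low and Wiebe [7] avoids $\|h\|_1$, but costs $\tilde O(L^2T)$ gates even for translation-invariant hopping. Bounds based on $2$-norms of the coefficients are known for typical inputs or random Hamiltonians [8]. The recent product formulas of Murota, Dai and Koczor [9] have only polylogarithmic overhead, but their extensive error bound assumes a fixed number of layers of disjoint local terms.

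In this work, we prove an error bound that is linear in the particle number and depends on the hopping only through $\|h\|$. It holds for every hopping matrix and every input state. The proof rests on a norm estimate for fermionic diagrams that is independent of the number of modes. We then show that a few large eigenvalues of $h$ can be handled separately, which helps when the bandwidth grows with $L$. Finally, we derive gate counts for both connectivities considered in Ref. [1], together with matching lower bounds. All results are analytical.

## II. Description of the Model

We consider $H=K+V$ with

$$K=\sum_{x,y=1}^{L}\sum_\sigma h_{xy}\,c^\dagger_{x\sigma}c_{y\sigma},\qquad V=U\sum_{x=1}^L n_{x\uparrow}n_{x\downarrow},\tag{1}$$

where $h$ is any Hermitian matrix. We write $W=\|h\|$. Since the particle number is conserved, a shift of $h$ makes $W$ equal to half the bandwidth. The ring of Ref. [1] corresponds to a circulant $h$. By *power-law hopping* we mean

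$$h_{xy}=-t\,[\,r^{-\alpha}+(L-r)^{-\alpha}\,],\qquad r=|x-y|\ge1,\tag{2}$$

with zero diagonal and fixed $\alpha\ge0$.

Our error bounds hold more generally, for $n$ modes with

$$K=\sum_{i,j}h_{ij}c_i^\dagger c_j,\qquad V=\sum_{i<j}v_{ij}\,n_in_j,\qquad u=\max_i\sum_j|v_{ij}|,\tag{3}$$

where $v$ is real and symmetric. Equation (1) has $n=2L$ and $u=|U|$. We write $\|\cdot\|_\eta$ for the operator norm on the $\eta$-particle sector.

We use the Jordan-Wigner (JW) encoding, with the two spin modes of a site adjacent, and count arbitrary one- and two-qubit gates. A circuit simulates $H$ to error $\varepsilon$ if it maps every state $|\psi\rangle|0\rangle$ to within $\varepsilon$ of $(e^{-iHT}|\psi\rangle)|0\rangle$. The symbol $\tilde O$ hides powers of the logarithms of $L$, $1/\varepsilon$ and $2+(W+u)T$.

A heavy-hex patch emulates a square grid with constant overhead. For upper bounds we therefore use a grid of side $\tilde O(\sqrt L)$, with the JW order running along a snake. Controlling a circuit costs a constant factor, once the control has been copied next to each qubit.

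## III. Methods

### A. Time propagation

A *nested commutator of length $j$* is an expression $[Z_j,[\dots,[Z_2,Z_1]\dots]]$ with each $Z_i\in\{K,V\}$. We use three published results.

**(F1)** [10] A product formula $P_p(\tau)$ of fixed order $p$ differs from $e^{-i\tau H}$ by at most $C_p|\tau|^{p+1}$ times the sum of the norms of the nested commutators of length $p+1$.

**(F2)** [9] For every small $\delta$ there is a product $P(X,Y)=\prod_{k=1}^M e^{-i\theta_kZ_k}$, with $Z_k\in\{X,Y\}$ and real $\theta_k$, such that $\|P(X,Y)-e^{-i(X+Y)}\|\le\delta$ for all Hermitian $X,Y$ of norm at most one. Both $M$ and $\sum_k|\theta_k|$ are polylogarithmic in $1/\delta$. This is Theorem 1(a) of Ref. [9] at unit time; the time steps of that construction are pieces of the simulated interval, run forwards or backwards.

**(F3)** [7] Suppose that $B/\lambda$ has a block encoding. Then $e^{-i(A+B)T}$ can be implemented with $\tilde O(1+\lambda T)$ auxiliary gates, calls to the block encoding, and calls to controlled $e^{\pm iAs}$ with $s=O(\min\{T,1/\lambda\})$. The norm of $A$ enters only logarithmically.

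### B. Diagrams

Scale $V$ so that $u=1$, and write $V=\sum_a v_a\,c_i^\dagger c_j^\dagger c_jc_i$ with $a=\{i,j\}$. We call the four operator positions *ports*. A label $a$ assigns a mode to each port. For every port and every mode $x$,

$$\sum_{a\ \text{assigning }x\text{ to the port}}|v_a|\le1.\tag{4}$$

A *diagram* $D$ is a finite set of vertices, each with four ports and its own label. Every port is used in one of three ways, where $x$ denotes its mode.

* A *line* joins it to a port of another vertex, with mode $y$, and contributes $M_{xy}$.
* A *leg* contributes $\sum_yM_{xy}c_y$ or $\sum_yM_{xy}c_y^\dagger$.
* A *source* contributes $f_x$.

Each line and each leg has its own matrix with $\|M\|\le1$, and each source has its own vector with $\|f\|_2\le1$. To obtain the *value* $[D]$, multiply the coefficients $v_a$, the line and source factors and the normal-ordered product of the legs, and sum over all labels. The order of the legs affects only the sign.

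Now split the vertices into an ordered list of groups. Let $[D]_{\rm ord}$ be defined like $[D]$, except that each group is normal ordered separately and the groups are multiplied in order. Wick's theorem gives

$$[D]_{\rm ord}=\pm[D]+\sum_{\mu\neq\emptyset}\pm[D_\mu].\tag{5}$$

Here $\mu$ runs over sets of disjoint pairs, each consisting of an annihilation leg and a creation leg of a later group. In $D_\mu$, each pair is replaced by a line. Its matrix $MM'^{\,T}$ has norm at most one, so $D_\mu$ is again a diagram.

## IV. Results and Discussion

### A. Norm of a diagram

Call a diagram *anchored* if each of its connected components contains a source. If two sources are marked, let $D(x,y)$ be the diagram in which they equal the basis vectors $e_x$ and $e_y$. Let $\mathbf D$ be the block matrix with entries $[D(x,y)]$. Put $\beta_\ell=2^\ell\,\ell!$.

**Lemma 1.** *Let $D$ have $\ell$ legs.*

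*(a) If $D$ is anchored, then $\|[D]\|\le\beta_\ell$.*

*(b) If $D$ is connected and has two marked sources, then $\|\mathbf D\|\le\beta_\ell$.*

Step 3 of the proof adapts the way Mingo and Speicher [11] bound scalar sums over graphs of matrices, by writing them as products of contractions. Bounding an odd operator through an anticommutator, as in Step 4, is a standard device (see, e.g., Ref. [12]). The new point is that the two can be alternated in an induction that controls the operator-valued legs.

*Proof.* We use induction on $\ell$ and, at fixed $\ell$, on the number of vertices. The empty diagram has value $1$.

*Step 1: counting.* If the groups in Eq. (5) contain $\ell_1,\ell_2,\dots$ legs, then

$$\prod_i\beta_{\ell_i}+\sum_{\mu\ne\emptyset}\beta_{\ell-2|\mu|}\le\beta_\ell.\tag{6}$$

If at most one group has legs, the sum is empty and equality holds. Otherwise the product is at most $\beta_\ell/2$. There are at most $\ell!/[(\ell-2k)!\,2^kk!]$ sets of $k$ pairs, so the sum is at most $(e^{1/8}-1)\beta_\ell<\beta_\ell/2$.

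*Step 2: disconnected diagrams.* Take the components as groups. Each is anchored and has fewer vertices, and each $D_\mu$ is anchored and has fewer legs. Equations (5) and (6) give (a).

*Step 3: connected diagrams with at least two sources.* Attach terminal nodes $s$ and $s'$ to the two marked sources. The *core* is the set of vertices that lie on some simple path from $s$ to $s'$. Together with the terminals, it forms the maximal 2-connected subgraph containing an added edge $ss'$. This has two consequences.

First, each component left after deleting the core is adjacent to exactly one core vertex. The *branch* of a core vertex $\nu$ consists of $\nu$ and the components adjacent to it. Let $\ell_\nu$ be the number of legs in this branch.

Second, by the $st$-numbering theorem [13], the core can be ordered, with $s$ before it and $s'$ after it, so that every core vertex has both an earlier and a later neighbour. We take the branches, in this order, as the groups.

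Fix the label $a$ of $\nu$, and let $B_\nu(a)$ be the value of its branch, without $v_a$ and without the core lines and marked sources. The lines from $\nu$ into its branch now act as sources, because the rows and columns of a contraction have norm at most one. The rest of the branch is therefore an anchored diagram. Each leg of $\nu$ itself is a single operator of norm at most one, which normal ordering moves to the far left or the far right. Any unmarked source on $\nu$ is a number of modulus at most one. By induction, $\|B_\nu(a)\|\le\beta_{\ell_\nu}$.

Assign a register $\mathbb C^n$ to each core line and each terminal edge. Let $\mathbf x(a)$ and $\mathbf y(a)$ list the modes at the ports of $\nu$ that lead to earlier and later nodes, respectively, and set

$$T_\nu=\sum_av_a\,|\mathbf x(a)\rangle\langle\mathbf y(a)|\otimes B_\nu(a).$$

Neither list is empty. By Eq. (4), the block norms in any row or column of $T_\nu$ add up to at most $\beta_{\ell_\nu}$. The Schur test then gives $\|T_\nu\|\le\beta_{\ell_\nu}$.

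The block matrix $\mathbf D_{\rm ord}$ is the ordered product of the $T_\nu$ and the line matrices, each tensored with identities on the remaining registers. Hence

$$\|\mathbf D_{\rm ord}\|\le\prod_\nu\beta_{\ell_\nu}.\tag{7}$$

Each $D_\mu$ is connected, has the same marked sources, and has fewer legs. Equations (5)–(7) therefore give (b). Contracting $\mathbf D$ with the two source vectors gives (a).

*Step 4: connected diagrams with one source.* Counting ports shows that $\ell$ is odd. Let $X=[D]$. Then $X^\dagger=\pm[\bar D]$, where $\bar D$ has conjugated matrices and source, and has creation and annihilation legs exchanged. Expand $XX^\dagger$ and $X^\dagger X$ by Eq. (5). The two terms without pairs cancel in the sum, because $X$ is odd. Therefore

$$\|X\|^2\le\|XX^\dagger+X^\dagger X\|\le\sum_{\mu\ne\emptyset}\big\|[(D\sqcup\bar D)_\mu]\big\|,\tag{8}$$

where $\mu$ pairs legs of $D$ with legs of $\bar D$. Each $\mu$ occurs in at most one of the two products.

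Let $E$ be any diagram obtained from $D\sqcup\bar D$ by joining legs into lines, with at least one line between the two halves. Let $\ell_1,\ell_2<\ell$ be the numbers of legs left on the halves. We claim that

$$\|[E]\|\le3\beta_{\ell_1}\beta_{\ell_2}.\tag{9}$$

Apply the construction of Step 3 to the two sources of $E$. Each half is connected and contains one source, so every line between the halves lies on a simple path from $s$ to $s'$. Both ends of such a line are thus in the core, and every branch lies within one half.

In particular, every branch has fewer than $\ell$ legs. The induction hypothesis applies to it, so Eq. (7) holds and gives $\|[E]_{\rm ord}\|\le\beta_{\ell_1}\beta_{\ell_2}$.

The diagrams $E_\mu$ have the same form as $E$ and fewer legs, so we may prove Eq. (9) by a further induction on $\ell_1+\ell_2$. The number of $\mu$ with $k_1$ pairs in the first half, $k_2$ in the second and $k$ across is at most

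$$\frac{\ell_1!\,\ell_2!}{(\ell_1-2k_1-k)!\,(\ell_2-2k_2-k)!\;2^{k_1+k_2}\,k_1!\,k_2!\,k!}.$$

Together they contribute at most $3\beta_{\ell_1}\beta_{\ell_2}\,8^{-k_1-k_2}4^{-k}/(k_1!\,k_2!\,k!)$. Summing over $(k_1,k_2,k)\neq0$ gives

$$\|[E]\|\le\big[1+3(e^{1/2}-1)\big]\beta_{\ell_1}\beta_{\ell_2}<3\beta_{\ell_1}\beta_{\ell_2},$$

which proves Eq. (9). Inserting it into Eq. (8),

$$\|X\|^2\le3\sum_{k\ge1}\binom\ell k^2k!\,\beta_{\ell-k}^2\le3(e^{1/4}-1)\beta_\ell^2<\beta_\ell^2.\qquad\blacksquare$$

### B. Trotter error

**Theorem 1.** *For the Hamiltonian (3), a nested commutator $C$ containing $m\ge1$ copies of $V$ and $q$ copies of $K$ satisfies*

$$\|C\|_\eta\le\eta\,(m!)^3(2m+2)^q\,(64u)^m\,W^q.\tag{10}$$

*Consequently, every product formula of fixed order $p$ satisfies*

$$\|P_p(\tau)-e^{-i\tau H}\|_\eta\le C_p'\;\eta\,uW(u+W)^{p-1}|\tau|^{p+1},\tag{11}$$

*where $C_p'$ depends only on the formula.*

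*Proof.* By homogeneity, take $u=W=1$. Let $D$ be a connected diagram with no sources, $\ell/2$ creation legs and $\ell/2$ annihilation legs. Single out one leg of each type, and call their operators $\phi_x^+$ and $\phi_y^-$. Replacing these legs by marked sources gives

$$[D]=\pm\sum_{x,y}\phi^+_x\,[D(x,y)]\,\phi_y^-.$$

For a normalized $\eta$-particle state, $\sum_y\|\phi^-_y\psi\|^2\le\sum_y\|c_y\psi\|^2=\eta$, and the same holds for $(\phi_x^+)^\dagger$. Lemma 1(b) then gives $\|[D]\|_\eta\le\eta\,\beta_{\ell-2}$. We call $\beta_{\ell-2}$ the *weight* of $D$.

Up to a sign, we may assume that the innermost operator of $C$ is $V$. This is a diagram of the above kind, with weight $\beta_2=8$.

Commuting with $K$ multiplies the matrix of one leg at a time by $-h$ or $h^T$. This produces $\ell$ diagrams of unchanged weight.

When commuting with $V$, the terms without pairs in Eq. (5) cancel. There remain $2\ell$ connected diagrams with $\ell+2$ legs, and at most $\ell^2/2$ with $\ell$ legs. The total weight grows by a factor of at most $2\ell\cdot4\ell(\ell-1)+\ell^2/2\le8\ell^3$.

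A diagram with $j$ vertices produced in this way has $\ell\le2j+2$. Each $K$ therefore costs a factor of at most $2m+2$, and the $(j+1)$-th $V$ a factor of at most $64(j+1)^3$. This proves Eq. (10). Equation (11) follows from (F1) in the $\eta$-particle sector, since a nonzero nested commutator contains both $K$ and $V$. $\blacksquare$

For the FHM, the bound of Ref. [6] is Eq. (11) with $\|h\|_1$ in place of $W$. The spectral-norm bound of Ref. [5] is $O(\eta^2uW(\eta u+W)^{p-1}|\tau|^{p+1})$. Equation (11) implies both.

It also shows that $O\big(1+(W+u)T\,(\eta uT/\varepsilon)^{1/p}\big)$ steps suffice. Because Eq. (10) is explicit in the order, it can be combined with (F2) to make the overhead polylogarithmic.

**Proposition 1.** *The Hamiltonian (3) can be simulated with $\tilde O(1+(W+u)T)$ exponentials of $K$ and $V$, each for a time of modulus at most $1/(W+u)$.*

The proof is in Appendix A. This is the only use of (F2). With Suzuki formulas instead, all gate counts below hold with an arbitrarily small power in place of the logarithms.

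### C. Large eigenvalues of the hopping matrix

For power-law hopping with $\alpha<1$, $W$ grows as $L^{1-\alpha}$, but few eigenvalues are that large. We move the corresponding modes into ancillas, where their evolution is a simple phase.

Choose $R\ge1$ eigenvectors of $h$. Including spin, they define modes $b_1,\dots,b_{2R}$ with energies $\epsilon_k$. Write $K=K_0+\sum_k\epsilon_kb_k^\dagger b_k$, and let $W_0$ be the single-particle norm of $K_0$. Add ancilla modes $a_k$, and put

$$d_k=(b_k-a_k)/\sqrt2,\qquad S=\prod_k(1-2d_k^\dagger d_k).$$

The unitary $S=S^\dagger$ exchanges $b_k$ with $a_k$. Hence $e^{-iHT}=S\,e^{-i(A+B)T}S$, where

$$A=K_0+V+\sum_k\epsilon_ka_k^\dagger a_k,\qquad B=SVS-V.\tag{12}$$

The last term of $A$ commutes with the other two.

Let $\gamma_1,\dots,\gamma_{4R}$ be the Majorana operators of the $d_k$, and let $\Gamma_j=\gamma_1\cdots\gamma_j$, with $\Gamma_0=1$. Then $S$ equals $\Gamma_{4R}$ up to a phase, and telescoping gives

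$$B=\sum_{j=1}^{4R}\Gamma_j\,[V,\gamma_j]\,\Gamma_{j-1}^\dagger.$$

Put $Q=\exp(\tfrac{i\pi}2\sum_xn_{x\uparrow}n_{x\downarrow})$. Every operator $\gamma$ that is linear in the fermionic operators satisfies

$$[V,\gamma]=\frac U{2i}\big(Q\gamma Q^\dagger-Q^\dagger\gamma Q\big).\tag{13}$$

Indeed, both sides equal $-Un_{x\bar\sigma}c_{x\sigma}$ for $\gamma=c_{x\sigma}$, where $\bar\sigma$ is the opposite spin. The adjoint case follows, and both sides vanish on ancilla modes.

Thus $B$ is a linear combination of $8R$ unitaries, with coefficients of modulus $|U|/2$. It has a block encoding with $\lambda=4R|U|$, independently of $L$.

**Proposition 2.** *Suppose that $\tilde O(G)$ gates, with $G\ge L$, suffice for each of the following:*

* *applying $e^{-i\theta K_0}$ for $|\theta|W_0\le1$;*
* *applying $\gamma_j$ or $\Gamma_j$, with $j$ held in a quantum register.*

*Then the FHM can be simulated with $\tilde O\big(G\,[1+(W_0+(R+1)|U|)T]\big)$ gates. For $R=0$, only the first assumption is needed.*

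*Proof.* The unitaries $Q$, $e^{-i\theta V}$ and the ancilla phases cost $O(L)$ gates. For $R=0$, use Proposition 1. For $R\ge1$, apply (F3) to Eq. (12). The block encoding costs $\tilde O(G)$ gates. By Proposition 1, each call to $e^{\pm iAs}$ costs $\tilde O(G[1+(W_0+|U|)s])$. Multiplying by $\tilde O(1+\lambda T)$ calls with $s=O(\min\{T,1/\lambda\})$ gives the claim. $\blacksquare$

### D. Scaling

Let $w_1\ge\dots\ge w_L$ be the moduli of the eigenvalues of $h$, let $w_{L+1}=0$, and define

$$\Lambda=\min_{0\le R\le L}\big[w_{R+1}+(R+1)|U|\big]\le W+|U|.$$

**Theorem 2.** *The FHM can be simulated for time $T$ to error $\varepsilon$ with the following numbers of gates.*

*(a) For arbitrary $h$: $\tilde O(L^2(1+\Lambda T))$ on a line, and hence on heavy-hex.*

*(b) For circulant $h$, with $L$ a power of two: $\tilde O(L(1+\Lambda T))$ with all-to-all connectivity, and $\tilde O(L^{3/2}(1+\Lambda T))$ on heavy-hex.*

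*(c) For power-law hopping: $\tilde O(L+L^{1+\kappa}(|t|+|U|)T)$ on heavy-hex. Here $\kappa=(1-\alpha)/(2-\alpha)$ for $\alpha<1$, and $\kappa=0$ for $\alpha\ge1$.*

*Proof.* We check the assumptions of Proposition 2. After a change of single-particle basis that makes the $d_k$ the first JW modes, $\gamma_j$ and $\Gamma_j$ are Pauli strings on $2R$ qubits. Selecting them by $j$ takes $\tilde O(R)$ gates with all-to-all connectivity, or $\tilde O(R^2)$ on a line. It remains to implement this basis change and $e^{-i\theta K_0}$.

(a) Any basis change takes $O(L^2)$ Givens rotations between adjacent modes [2]. So $G=L^2$.

(b) The fast Fourier transform diagonalizes $K_0$ and isolates the $b_k$. It consists of $O(\log L)$ layers of two-mode gates and mode permutations, and a permutation takes $O(L\log^2L)$ gates [3]. One more permutation and one layer of two-mode gates produce the $d_k$. So $G=L$ with all-to-all connectivity. Routing each gate across the grid gives $G=L^{3/2}$.

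(c) The eigenvalues are $-2t\sum_{r=1}^{L-1}r^{-\alpha}\cos(2\pi kr/L)$, with $|k|\le L/2$. For $\alpha\ge1$ they are $O(|t|\log L)$, and we take $R=0$.

For $\alpha<1$ and $k\ne0$, split the sum at $r=L/|k|$. Bound the first part term by term and the second by summation by parts. Both are $O(|t|(L/|k|)^{1-\alpha})$. Choosing the momenta $|k|\le R/2$, with $R=\Theta(L^\kappa)$ odd, gives

$$W_0+(R+1)|U|=O\big((|t|+|U|)L^\kappa\big).$$

Appendix B shows that $G=L$ on the grid in both cases. $\blacksquare$

The next theorem, proved in Appendix C, shows that the powers of $L$ in (a) and (b) cannot be lowered. The remaining bound $\Omega(L)$ holds simply because every site must be acted on.

**Theorem 3.** *Let $\varepsilon\le10^{-3}$ and $T>0$, and let $U$ be arbitrary. Consider real hopping matrices with zero diagonal and $WT\le1/2$.*

*(a) Some such $h$ requires $\Omega(L^2/\log L)$ gates, even with all-to-all connectivity.*

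*(b) For every placement of the modes on heavy-hex qubits, some such circulant $h$ requires $\Omega(L^{3/2})$ gates.*

| Hopping | Connectivity | Earlier | This work | Lower bound |
|---|---|---|---|---|
| Arbitrary, $W=O(1)$ | line to all-to-all | $L^{5/2}$ | $L^2$ | $L^2/\log L$ |
| Circulant, $W=O(1)$ | all-to-all | $L^{3/2}$ | $L$ | $L$ |
| Circulant, $W=O(1)$ | heavy-hex | $L^2$ | $L^{3/2}$ | $L^{3/2}$ |
| $r^{-\alpha}$, $\alpha\ge1$ | heavy-hex | $L$ (all-to-all) | $L$ | — |
| $r^{-\alpha}$, $\alpha<1$ | heavy-hex | $L^{2-\alpha}$ (all-to-all) | $L^{1+\frac{1-\alpha}{2-\alpha}}$ | — |

**Table I.** Worst-case gate count at fixed $U$, $T$ and $\varepsilon$. The earlier counts are the best known to us. They combine the error bound of Ref. [6] with the circuits of Refs. [2, 3], and omit factors $L^{o(1)}$. Our counts omit logarithmic factors.

## Conclusions

We have bounded the full cost of simulating the FHM with long-range hopping. There are three main results.

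(*i*) The Trotter error is linear in the particle number and depends on the hopping only through its bandwidth. The number of steps is therefore insensitive to the range of the hopping and to the lattice geometry.

(*ii*) At bounded bandwidth, the resulting circuits have the optimal power of $L$, for arbitrary and for translation-invariant hopping, on both all-to-all and heavy-hex registers.

(*iii*) For power-law hopping with $\alpha<1$, treating the largest eigenvalues separately gives a further polynomial saving. At $\alpha=1/2$, for example, the cost falls from $L^{3/2}$ to $L^{4/3}$.

These results are asymptotic. We have not optimized the constants, and we claim no improvement on the finite-size CNOT counts of Ref. [1] for next-nearest-neighbour hopping. Our lower bounds concern the dependence on $L$ at fixed time. Whether the exponent in (*iii*) is optimal remains open.

## Appendix A: Polylogarithmic number of exponentials

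We prove Proposition 1. Put $J=W+u$. By Theorem 1, every nested commutator of length $r\ge2$ has norm at most $n(64r^3J)^r$. The same bound holds for $K$ and $V$ themselves, with $r=1$.

Fix an integer $d$, and take the formula (F2) with $\delta=1/(d+1)!$. Then $M$ and $\Theta=\max\{2,\sum_k|\theta_k|\}$ are polynomial in $d$. Define

$$\tilde P(z)=P(zX/\Theta,\,zY/\Theta),\qquad E(z)=\tilde P(z)-e^{-iz(X+Y)/\Theta},$$

$$\Phi(z)=i\tilde P'\tilde P^{-1}-\frac{X+Y}\Theta=\Big(iE'-\frac{X+Y}\Theta E\Big)\tilde P^{-1}.$$

The coefficient $\Phi_r$ of $z^{r-1}$ in $\Phi$ is a homogeneous Lie polynomial of degree $r$ in $X$ and $Y$.

*The coefficients are small.* Let $X,Y$ be Hermitian contractions. The coefficient of $z^j$ in $E$ has norm at most $2/j!$, and $\|E(z)\|\le\delta$ on $[-1,1]$. The Taylor polynomial of $E$ of degree $d$ is therefore bounded by $5/(d+1)!$ on that interval. By Markov's coefficient inequality, each of its coefficients has norm at most $5\cdot3^d/(d+1)!$. The norms of the coefficients of $\tilde P^{-1}$ add up to at most $e$. Hence

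$$\|\Phi_r(X,Y)\|\le\zeta:=14\cdot3^d/d!\qquad(r\le d).$$

Expand $\Phi_r=\sum_\omega f_\omega\,\omega$ in words of length $r$. Given $\omega$, build $X$ and $Y$ on $\mathbb C^{r+1}$ by adding $\frac12(|k-1\rangle\langle k|+\mathrm{H.c.})$ to the matrix named by the $k$-th letter of $\omega$. These are Hermitian contractions, and $\langle0|\Phi_r|r\rangle=2^{-r}f_\omega$. So $|f_\omega|\le2^r\zeta$.

By the Dynkin-Specht-Wever theorem, $\Phi_r=r^{-1}\sum_\omega f_\omega[\omega]$, where $[\omega]$ is the nested commutator spelled by $\omega$.

*One step.* Now set $X=\tau\Theta K$ and $Y=\tau\Theta V$, with $\tau\le[512(d+1)^3\Theta J]^{-1}$. Nested commutators of $X,Y$ of length $r\le d+1$ then have norm at most $n8^{-r}$. Thus

$$\sum_{r\le d}\|\Phi_r\|\le\sum_{r\ge1}2^r\cdot2^r\zeta\cdot n8^{-r}=n\zeta.$$

To bound the remainder, note that $i\tilde P'\tilde P^{-1}$ is a sum of the operators $\theta_kZ_k/\Theta$, each conjugated by the preceding exponentials. Expand these conjugations from the inside outwards, as in Ref. [10]. Each remainder term is a nested commutator of length $d+1$, conjugated by a unitary. For $0\le z\le1$, their total norm is at most $n/d!$.

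Duhamel's formula now gives

$$\|P(\tau K,\tau V)-e^{-i\tau H}\|\le\int_0^1\|\Phi(z)\|\,dz\le15\,n\,3^d/d!.$$

We repeat this step $\lceil512(d+1)^3\Theta JT\rceil$ times. Choosing $d=O(\log(n(2+JT)/\varepsilon))$ makes the total error at most $\varepsilon$. Every exponential has a time of modulus at most $\tau\Theta\le1/J$. $\blacksquare$

## Appendix B: Heavy-hex mapping for power-law hopping

We show that $G=L$ in Theorem 2(c). A single-particle error $\delta$ causes an error $O(L\delta)$ on Fock space, and all costs below are polylogarithmic in $1/\delta$. Low-rank structure was used for power-law Trotter steps in Ref. [6]. The factorization below is a form of quasiseparable QR decomposition [14].

The *cut rank* of a matrix is the largest rank of its two off-diagonal blocks, over all splittings of the indices into $\le j$ and $>j$. It is subadditive under sums and products, and invariant under inversion.

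*Givens rotations.* An $n\times n$ unitary of cut rank $k$ is a product of phases and at most $2kn$ adjacent Givens rotations.

To see this, take $j=n-k-1,\dots,1$ in turn. Inductively, the block with rows $>j$ and columns $\le j$ is supported on rows $j+1,\dots,j+k+1$. Its rank is still at most $k$, because earlier rotations acted within its rows. So $k$ adjacent rotations clear its last row. The final matrix has lower bandwidth $k$. Another $kn$ rotations make it triangular, and hence diagonal.

Each rotation is a nearest-neighbour gate along the JW line.

*The hopping step.* Let $g$ be Hermitian with cut rank $k$ and $\|g\|=O(1)$. Let $p$ be the Taylor polynomial of $e^{-ix/2}$ of degree $d=O(\log(1/\delta))$. Then $p(g)\,(p(g)^\dagger)^{-1}$ is unitary, approximates $e^{-ig}$ to error $\delta$, and has cut rank at most $2dk$. It therefore suffices to approximate the matrix of $K_0$ by a Hermitian matrix of polylogarithmic cut rank.

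On $[1,L]$, the function $r^{-\alpha}$ is approximated to error $\delta$ by a sum of $O(\log^2(L/\delta))$ exponentials [15]. Each exponential of $r$ or of $L-r$ has cut rank one. This settles $h$, and with it the case $\alpha\ge1$.

For $\alpha<1$ we need $(1-\Pi)h(1-\Pi)$, where

$$\Pi_{xy}=\frac{\sin(\pi Rr/L)}{L\sin(\pi r/L)}$$

projects onto the chosen momenta. The numerator has cut rank two. Furthermore,

$$\frac{\pi}{\sin\pi z}=\frac1z+\frac1{1-z}+(\text{a function analytic near }[0,1]).$$

We approximate the first two terms by sums of exponentials, and the last by a polynomial of logarithmic degree. Ranks are submultiplicative under entrywise products, so $\Pi$ also has an approximation of polylogarithmic cut rank.

*The basis change for $\alpha<1$.* Divide the ring into $R$ arcs of nearly equal length. On each arc, the chosen plane waves are approximated by polynomials of logarithmic degree. Staircases of adjacent Givens rotations map these polynomial spaces onto $R'=\tilde O(R)$ computational modes, with $\tilde O(L)$ gates in total.

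Next, redefine the JW order so that these modes come first, together with the ancilla modes. This multiplies each basis state by a sign. The sign is applied with $O(L)$ gates, by carrying along the snake an ancilla that accumulates the parity of the unselected modes, and then uncomputing it.

Gather the selected qubits into one segment with $\tilde O(R'\sqrt L)$ swaps. Then $O(R'^2)$ Givens rotations produce the $d_k$. After the Pauli string has been applied, all these steps are undone. Since $R=O(\sqrt L)$, the total cost is $\tilde O(L)$. $\blacksquare$

## Appendix C: Lower bounds

We prove Theorem 3 using only inputs with no spin-down particles, on which $V$ vanishes. Part (a) is a counting argument of the kind used in Refs. [4, 6]. Part (b) uses the Holevo argument of Ref. [16].

(a) By volume comparison, there are $2^{L(L-1)/2}$ admissible matrices $X=hT$ at pairwise distance at least $1/4$ in spectral norm. Expanding the exponentials gives

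$$\|e^{-iX}-e^{-iX'}\|\ge(2-e^{1/2})\|X-X'\|>0.08.$$

The evolutions are therefore this far apart already on one-particle states.

Circuits with $N$ gates involve at most $2L+2N$ qubits, so they admit a $0.01$-net of size $(L+N)^{O(N)}$. Different $X$ need different net points. Hence $N=\Omega(L^2/\log L)$.

(b) For $1\le r<L/2$, let $h$ have amplitude $-1/(4T)$ between sites at ring distance $r$, and no other entries. Then

$$|(e^{-ihT})_{x+r,x}|\ge\tfrac14-(e^{1/2}-\tfrac32)>\tfrac1{10}.$$

Draw the heavy-hex lattice as a subgraph of $\mathbb Z^2$, and consider a horizontal or vertical cut. Suppose that it separates $k$ of the pairs $(x\!\uparrow,\,x+r\!\uparrow)$. At least $k/2$ of these pairs have their first member on the same side.

Fill those modes according to independent uniform bits $z_x$, and leave all other modes empty. Changing $z_x$ changes the mean final occupation of $x+r$ by more than $1/100-2\varepsilon$. Since the bits are independent, the other side of the cut ends with $\Omega(k)$ bits of mutual information about them.

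That side starts with none, and each gate across the cut adds at most two bits. So $\Omega(k)$ gates cross the cut. Each lattice edge crosses exactly one cut, and summing over all cuts gives

$$N=\Omega\Big(\sum_x\mathrm{dist}(x,x+r)\Big),$$

where dist is the $\ell_1$ distance between the spin-up qubits of the two sites.

For each $x$, all but $L/8$ of the sites lie at distance $\Omega(\sqrt L)$. Averaging over $r$ shows that $N=\Omega(L^{3/2})$ for at least one $r$. $\blacksquare$
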